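\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the distribution of imaginary parts of zeros of the Riemann zeta function: beyond the range of Landau's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $\alpha>0$. On the Riemann Hypothesis, Ford, Soundararajan and Zaharescu counted the ordinates $0<\g\le T$ of zeros of $\zeta(s)$ with $\{\alpha\g\}$ in a given interval, with an error of at most $(\frac12+o(1))\alpha T$. The constant $\frac12$ is the limit of what follows from Landau's formula for $\sum x^{i\g}$ with $x\le T^2$. Under the same hypothesis we obtain a smaller constant, for every $\alpha$ and every interval. We also bound $\sum x^{i\g}$ non-trivially for $x$ up to $T^{7/3-\eps}$, and we treat Dirichlet $L$-functions.
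\end{abstract}

\section{Introduction and Statement of Results}

This paper concerns the fractional parts $\{\alpha\g\}$ studied in \cite{FZ} and \cite{FSZ}. Here $\alpha>0$ is fixed, and $\g$ denotes the ordinate of a non-trivial zero of $\zeta(s)$, counted with multiplicity. There are $N(T)\sim\frac T{2\pi}\log T$ ordinates in $(0,T]$, and the numbers $\alpha\g$ are uniformly distributed on $\T=\R/\Z$ (see \cite{Hl}). Ford and Zaharescu \cite{FZ} found a secondary term of size $T$ in their distribution. Put $x_j=e^{2\pi j\alpha}$, let $\Lambda(x)=0$ when $x$ is not an integer, and define
\[
g_\alpha(t)=-\frac1\pi\sum_{j\ge1}\frac{\Lambda(x_j)}{x_j^{1/2}}\cos 2\pi jt .
\]
For an interval $\II$ of $\T$, which may be a single point, write
\[
E_\alpha(\II,T)=\sum_{\substack{0<\g\le T\\ \{\alpha\g\}\in\II}}1-|\II|N(T)-T\int_\II g_\alpha(t)\,dt .
\]

\begin{conjecture}[\cite{FZ}, \cite{FSZ}]\label{conj}
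We have $E_\alpha(\II,T)=o(T)$, uniformly in $\II$.
\end{conjecture}

Let $D_\alpha(T)$ be the discrepancy of the points $\{\alpha\g\}$, $0<\g\le T$. Fujii \cite{Fu} proved that $D_\alpha(T)\ll\log\log T/\log T$, and Hlawka \cite{Hl} proved that $D_\alpha(T)\ll1/\log T$ on the Riemann Hypothesis (RH). Ford, Soundararajan and Zaharescu \cite[Theorem 1]{FSZ} showed that RH implies
\begin{equation}\label{old}
|E_\alpha(\II,T)|\le\frac\alpha2T+o(T).
\end{equation}
To our knowledge \eqref{old} has not been improved.

There is an obstruction behind the constant $\frac12$. On RH, Landau's formula evaluates $\sum_{0<\g\le T}x^{i\g}$ for $x$ up to about $T^2$. It therefore controls the first $J\sim(\log T)/\pi\alpha$ Weyl sums of the sequence $\alpha\g$. If $N(T)$ points are spread evenly over the multiples of $1/J$, then their Weyl sums of frequency $0<j<J$ vanish, and yet a single point of $\T$ receives $N(T)/J\sim\alpha T/2$ of them. The ordinates would then lie on a lattice of half the mean spacing, as in the Alternative Hypothesis. Lagarias and Rodgers \cite{LaR} showed that such spacings are compatible with the known band-limited correlations of every order. Our main result passes this obstruction with no further hypothesis.

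\begin{theorem}\label{thm1}
Assume RH. For every fixed $\alpha>0$ we have, uniformly over all intervals $\II$ of $\T$,
\[
|E_\alpha(\II,T)|\le\Big(\frac12-\frac1{1350}\Big)\alpha T+o(T).
\]
\end{theorem}

\begin{corollary}
Assume RH. Then
\[
D_\alpha(T)\le\frac T{N(T)}\bigg(\sup_\II\Big|\int_\II g_\alpha(t)\,dt\Big|+\Big(\frac12-\frac1{1350}\Big)\alpha+o(1)\bigg).
\]
\end{corollary}

{\bf Remarks.} The saving is numerically small, and Conjecture \ref{conj} remains open. When $\II$ is a point, Theorem \ref{thm1} says that the mean order of vanishing of $\zeta(s)$ along any arithmetic progression on the critical line is at most $\frac12-\frac1{1350}+o(1)$. For earlier work on such progressions see Li and Radziwi\l\l\ \cite{LiR}. The same constant $\frac12$ arises for low zeros of Dirichlet $L$-functions. There Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} passed it by averaging over the modulus. Theorem \ref{thm1} involves no average over $\alpha$.

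\medskip
The reason that the ordinates cannot all be close to the lattice is seen most simply in the following result. We know of no earlier saving over the trivial bound, on RH alone, that holds for every $x$ of this size.

\begin{theorem}\label{thm2}
Assume RH and fix $2<\theta<\frac73$. Uniformly for $T^2\le x\le T^\theta$,
\[
\Big|\sum_{0<\g\le T}x^{i\g}\Big|\le\Big(1-\frac14\Big(\frac73-\theta\Big)^2+o(1)\Big)N(T).
\]
\end{theorem}

{\bf Remarks.} Both proofs weight the zeros by a mollified partial sum $U$ of the series for $\zeta(s)$. Its length is less than $T$, so we can compute its mean and its mean square over the zeros. At a zero, the partial sum equals minus the tail of the series. This gives $U$ a second form, with a smooth variable larger than $T^{5/6}$, in which $\sum U(\g)x^{i\g}$ can be shown to be small for $x$ somewhat beyond $T^2$. Hence $U(\g)(1-x^{i\g})$ has non-zero mean. From this we get a lower bound for the non-negative term that is discarded in the proof of \eqref{old}.

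Several ingredients are borrowed. The use of extremal majorants follows \cite{FSZ} and Vaaler \cite{V}. Mollified first and second moments over zeros were used by Conrey, Ghosh and Gonek \cite{CGG}. Sieve weights and positivity were used by Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} to obtain information outside Montgomery's range for pair correlation. Our exponential sums are of the kind met in the search for large prime factors in short intervals (see Baker and Harman \cite{BH}), and we bound them with a theorem of Robert and Sargos \cite{RS}. Sieve sums are evaluated by the Fourier method of \cite[Appendix D]{GT}.

\medskip
Section 2 contains the proofs of Theorems \ref{thm1} and \ref{thm2}. Section 3 extends Theorem \ref{thm1} to Dirichlet $L$-functions.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Assume RH. Write $e(z)=e^{2\pi iz}$, $\widehat\Phi(\xi)=\int\Phi(z)e(-\xi z)\,dz$, $\xi^\pm=\max(\pm\xi,0)$, $L=\log T$ and $H=T/L^2$. We fix $0<\delta<\frac1{100}$. The letter $\eps$ denotes an arbitrarily small positive number, and \emph{negligible} means $O(T^{-A})$ for every $A$. Implied constants may depend on $\alpha,\delta,\eps,A$ and on bounds for the derivatives of the smooth functions involved.

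For $T/2\le\tau\le T$ put
\[
\omega(t)=\frac{e^{-(t-\tau)^2/H^2}}{\sqrt\pi H},\qquad
\av{\Phi}=\frac{2\pi}L\sum_\g\omega(\g)\Phi(\g).
\]
All estimates will be uniform in $\tau$. Let $\Omega(t)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$, and set
\[
\omega_0=\omega\Omega/L,\qquad\omega_1=\omega,\qquad
W_k(v)=\int\omega_k(t)e^{itv}\,dt\quad(k=0,1).
\]
Then $W_1(v)=e^{i\tau v-H^2v^2/4}$, $W_0(0)=1+O(1/L)$ and $W_0(v)\ll(1+H|v|)^{-A}$. Both weights are negligible outside $[T/4,2T]$. For $\log y\ll L$, the explicit formula \cite[Theorem 12.13]{MV} gives
\begin{equation}\label{EF}
\av{y^{i\g}}=W_0(\log y)-\frac1L\sum_\ell\frac{\Lambda(\ell)}{\sqrt\ell}\Big(W_1\big(\log\tfrac y\ell\big)+W_1(\log y\ell)\Big)+O(T^{-A}).
\end{equation}
Write $a^*=(\Lambda*a)/L$. Let $U(t)=\sum a(r)r^{-1/2-it}$ and $U'(t)=\sum a'(r)r^{-1/2-it}$ have length at most $T$ and real divisor-bounded coefficients. By \eqref{EF} we have, for $\log x\ll L$ and up to a negligible error,
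\begin{equation}\label{pairs}
\av{U\overline{U'}x^{i\g}}=\sum_{r,r'}\frac{a(r)a'(r')W_0(v)-\big(a^*(r)a'(r')+a(r)a'^*(r')\big)W_1(v)}{\sqrt{rr'}},\qquad v=\log\frac{xr'}r .
\end{equation}

\medskip\noindent\emph{The weights.}
Let $F(\nu,u)$ be a smooth real function on $\R^2$ which vanishes when $\nu,u\ge0$ and $\nu+u\ge1$. Put $DF=\partial_\nu F-\partial_uF$ and
\[
a_F(r)=\sum_{mn=r}\mu(m)F\Big(\frac{\log n}L,\frac{\log m}L\Big).
\]
Integrals in $\nu$, $h$ or $u$ without limits are over $[0,1]$.

\begin{lemma}\label{sieve}
(i) If $c$ is one of the sequences $a_F$, $a_F^*$, $1_{r=1}$, $\Lambda/L$, then
\[
\sum_{r\le T^2}\frac{c(r)^2}r\ll1,\qquad
\sum_{r\le T^2/q}\frac{c(qr)^2}r\ll\frac{q^\eps}{L^2}\quad(q\ge2).
\]
(ii) For two such functions $F,F'$,
\[
\sum_r\frac{a_F(r)a_{F'}(r)}r=F(0,0)F'(0,0)+\iint DF\cdot DF'\,d\nu\,du+o(1).
\]
\end{lemma}

\begin{proof}
We may give $F$ compact support without changing it in the quadrant $\nu,u\ge0$. Fourier inversion then gives $F(\nu,u)=\iint\widetilde F(z,w)e^{-z\nu-wu}$, where the integral is over $\Re z=\Re w=1$ and $\widetilde F$ decays rapidly. Thus $a_F=\iint\widetilde F(z,w)s_{z,w}$, where $s_{z,w}$ is multiplicative and
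\[
s_{z,w}(p^k)=p^{-(k-1)z/L}\big(p^{-z/L}-p^{-w/L}\big).
\]
With $\eta=1+|z-w|$, put
\[
b(r)=d(r)\,r^{-1/L}\prod_{p\mid r}\min\Big(2,\frac{\eta\log p}L\Big).
\]
Then $|s_{z,w}(r)|\le b(r)/d(r)$. Since $(\log p)/L\le\min(2,\eta(\log p)/L)$ for $p\le T^2$, we also have $s_{z,w}^*(r)\ll b(r)$ for $r\le T^2$. Now
\[
\sum_pp^{-1-2/L}\min\big(2,\eta(\log p)/L\big)^2\ll\log2\eta .
\]
Taking Euler products, we find that $\sum_rb(qr)^2/r$ is $\ll\eta^{O(1)}$ for $q=1$. It is $\ll\eta^{O(1)}q^\eps L^{-2}$ for $q\ge2$, because any one prime $p\mid q$ supplies a factor $(\eta(\log p)/L)^2$. Minkowski's inequality gives (i) for $a_F$ and $a_F^*$. The other two sequences are $s_{1,1}$ and $s_{1,1}^*$.

For (ii), let $z,w,z',w'$ be bounded. The Euler factors of $\sum_rs_{z,w}(r)s_{z',w'}(r)/r$ agree with those of
\[
\frac{\zeta(1+\frac{z+z'}L)\,\zeta(1+\frac{w+w'}L)}{\zeta(1+\frac{z+w'}L)\,\zeta(1+\frac{w+z'}L)}
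\]
up to factors $1+O(p^{-2})$, each of which tends to $1$ as $L\to\infty$. So the sum tends to
\[
\frac{(z+w')(w+z')}{(z+z')(w+w')}=1+(z-w)(z'-w')\int_0^\infty\!\!\int_0^\infty e^{-(z+z')\nu-(w+w')u}\,d\nu\,du .
\]
Integrate against $\widetilde F\widetilde{F'}$. The bound for $\sum b(r)^2/r$ justifies passing to the limit.
\end{proof}

Call a smooth real function $G(h,u)$ on $\R^2$ \emph{$\xi$-admissible} if, for $u\ge0$,
\begin{equation}\label{adm}
G(h,u)=0\quad\text{when }h\ge\tfrac16-\delta-\xi^+,\qquad
G(h,u)=G(0,u)\quad\text{when }h\le u+\delta+\xi^-.
\end{equation}
These conditions force $G(h,u)=0$ for all $u\ge0$ with $u\ge\frac16-2\delta-|\xi|$. In particular we may always suppose that $|\xi|<\frac16$. To such a $G$ we attach
\[
f(\nu,u)=G(0,u)-G(1-\nu,u),\quad
F(\nu,u)=\int_0^\infty f(\nu-y,u+y)\,dy,\quad
U_G(t)=\sum_r\frac{a_F(r)}{r^{1/2+it}} .
\]
Then $DF=f$, and for $\nu,u\ge0$ we have
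\begin{align}
F(\nu,u)&=0&&\text{if }\nu+u\ge1-\delta-\xi^-\text{ or }u\ge\tfrac16-2\delta-|\xi|,\label{short}\\
F(\nu,u)&=F(0,u)=\int_u^\infty G(0,y)\,dy&&\text{if }\nu\le\tfrac56+\delta+\xi^+.\label{flat}
\end{align}
Finally put $I(G)=\iint G\,dh\,du$ and
\[
Q(G)=\iint G^2\,dh\,du-\int\Big(\int G\,dh\Big)^2du+\int\Big(\int G\,du\Big)^2dh .
\]
The quadratic form $Q$ is non-negative, by the Cauchy--Schwarz inequality. In Lemmas \ref{diag}--\ref{high}, $G$ is $\xi$-admissible, $G'$ is $\xi'$-admissible, and the estimates are uniform in $\xi$ and $\xi'$.

\begin{lemma}\label{diag}
We have $\av{U_G}=I(G)+o(1)$ and $\av{|U_G|^2}=Q(G)+o(1)$.
\end{lemma}

\begin{proof}
Write $a=a_F$, and apply \eqref{pairs} with $x=1$ and with $U'=1$ or $U'=U_G$. In every non-zero term one of $r,r'$ is at most $T^{1-\delta}$, so the terms with $r\ne r'$ are negligible. Hence
\begin{align*}
\av{U_G}&=F(0,0)-\sum_\ell\frac{\Lambda(\ell)a(\ell)}{L\ell}+o(1),\\
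\av{|U_G|^2}&=\sum_r\frac{a(r)^2}r-2\sum_\ell\frac{\Lambda(\ell)}{L\ell}\sum_r\frac{a(r)a(\ell r)}r+o(1).
\end{align*}
Let $F_y(\nu,u)=F(\nu+y,u)-F(\nu,u+y)$. If $p=T^y$ is prime and $p\nmid r$, then $a(pr)=a_{F_y}(r)$. By Lemma \ref{sieve}(i), the composite $\ell$ contribute $o(1)$. For $\ell=p$, the terms with $p\mid r$ contribute $O(p^{\eps-1})$ to the inner sum, whether it is formed with $a(pr)$ or with $a_{F_y}(r)$. We may therefore apply Lemma \ref{sieve}(ii) to $F$ and $F_y$, and sum over $p$ by Mertens' theorem. Since
\[
\int_0^1F_y(0,0)\,dy=\iint f,\qquad
2\int_0^1\!\iint f\cdot DF_y\,d\nu\,du\,dy=\int\Big(\int f\,d\nu\Big)^2du-\int\Big(\int f\,du\Big)^2d\nu,
\]
we obtain $\av{U_G}=F(0,0)-\iint f+o(1)$ and
\[
\av{|U_G|^2}=\bigg[\iint f^2-\int\Big(\int f\,d\nu\Big)^2du\bigg]+\int\Big(F(0,0)-\int f\,du\Big)^2d\nu+o(1).
\]
The square bracket is unchanged when a function of $u$ is added to $f$, so there we may replace $f$ by $G$. By \eqref{flat}, $F(0,0)-\int f\,du=\int G(1-\nu,u)\,du$. Both assertions follow.
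\end{proof}

\noindent\emph{A second form of the weights.}
Let $V_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Mellin inversion and a shift of the contour to the left show that $\sum_nV_0(n/T^2)n^{-1/2-it}-\zeta(\frac12+it)$ is negligible for $T/4\le t\le2T$. At an ordinate $\g$ in this range we may therefore replace $F(\nu,u)$ by $F(\nu,u)-F(0,u)V_0(n/T^2)$ in the definition of $U_G(\g)$. By \eqref{flat}, the new weight vanishes for $n\le T^{5/6+\delta+\xi^+}$. After a smooth dyadic partition in $n$, we find that $U_G(\g)$ is, up to a negligible error, a sum of $O(L)$ \emph{blocks}
\[
\sum_m\frac{\mu(m)}{m^{1/2+i\g}}Z_m(\g),\qquad Z_m(t)=\sum_n\frac{V_m(n/N)}{n^{1/2+it}} .
\]
Here the $V_m$ are real, are supported in $[1,4]$, and have uniformly bounded derivatives. Poisson summation and integration by parts give, for $T/4\le t\le2T$,
\begin{equation}\label{dual}
Z_m(t)=\sum_{T/200N\le k\le T/N}\int V_m(z/N)z^{-1/2-it}e(kz)\,dz+O(T^{-A}).
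\end{equation}
In particular, blocks with $N>T$ are negligible. Thus we may assume that
\begin{equation}\label{ranges}
T^{5/6+\delta+\xi^+}\ll N\le T,\qquad m\le T^{1/6-2\delta-|\xi|}.
\end{equation}
To average a block, or a product of two blocks, we apply \eqref{EF} to it and insert \eqref{dual} in the resulting integrals against $\omega_0$ and $\omega_1$. Below, $(\omega_*,W)$ denotes either $(\omega_0,W_0)$ or $(\omega_1,W_1)$, and a dash marks quantities belonging to a block of $U_{G'}$.

\begin{lemma}\label{low}
Suppose that $X=\max(x,1/x)\ge e^{2\pi\alpha}$. Then the bound $O(X^{-1/3}L^{-1}+T^{-\delta/3})$ holds for

(i) $\av{U_Gx^{i\g}}$, if $x=T^{2\xi}L^{O(1)}$;

(ii) $\av{U_G\overline{U_{G'}}x^{i\g}}$, if $X\le T^{2/3}$.
\end{lemma}

\begin{proof}
Consider the reduced fractions $q/q'$ with $|\log(xq'/q)|\le T^{\eps-1}$. Each has $qq'>1$ and $qq'\gg X$. The logarithms of two such fractions with $qq'\asymp P$ differ by $\gg1/P$, so there are $O(1+PT^{\eps-1})$ of them with $qq'\asymp P$. Consequently, for $Y\le T^2$,
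\begin{equation}\label{farey}
\sum_{qq'\le Y}(qq')^{-1/2+\eps}\ll X^{-1/2+\eps}+Y^{1/2}T^{3\eps-1}.
\end{equation}

For (i), use \eqref{pairs} with $U'=1$. We may restrict to $|v|\le T^{\eps-1}$. In each non-zero term, either $r'=1$ and $r\asymp x$, or $r\le T^{1-\delta-\xi^-}$ and $r'\asymp r/x$. In both cases $rr'\ll T^{2-\delta}$. By Lemma \ref{sieve}(i) and the Cauchy--Schwarz inequality, the terms with $r/r'=q/q'$ contribute $\ll(qq')^{-1/2+\eps}/L$. Now \eqref{farey} gives (i). The same argument gives (ii) when $X\le T^\delta$, since then $\min(r,r')\le T^{1-\delta}$ again implies $rr'\ll T^{2-\delta}$.

Suppose now that $T^\delta<X\le T^{2/3}$, and take one block from each factor. We must sum the integrals $\int\omega_*Z_m\overline{Z'_{m'}}y^{it}\,dt$ with weights $O(T^\eps(mm'\ell)^{-1/2})$, where $y=xm'\ell^{\pm1}/m$ and $\ell\ge1$. By \eqref{dual}, each integral is a sum over $k\asymp T/N$ and $k'\asymp T/N'$ of
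\[
\iint\frac{V_m(z/N)V'_{m'}(z'/N')}{\sqrt{zz'}}\,W\Big(\log\frac{yz'}z\Big)e(kz-k'z')\,dz\,dz'.
\]
Put $z=yz'e^{-v}$ and integrate by parts in $z'$. The expression is
\[
\ll(NN')^{1/2}\int|W(v)|\big(1+N'|kye^{-v}-k'|\big)^{-A}\,dv .
\]
This is $\ll L^2(kk')^{-1/2}$, and it is negligible unless $|\log(ky/k')|\le T^{\eps-1}$. Write $ky/k'=xr'/r$, where $(r,r')$ is $(mk'\ell,m'k)$ or $(mk',m'k\ell)$. By \eqref{ranges}, $\min(r,r')\ll T^{1/3}$, so $rr'\ll T^{4/3}$. By the divisor bound and \eqref{farey}, the total is
\[
\ll T^\eps\sum(rr')^{-1/2}\ll T^\eps\big(X^{-1/2}+T^{-1/3}\big)\ll T^{-\delta/3}.\qedhere
\]
\end{proof}

The next lemma reaches beyond $x=T^2$. We use the following case of \cite[Theorem 1]{RS}. If $|a(k,n)|\le1$ and $|b(d)|\le1$, if $k,n,d$ run over dyadic ranges of sizes $K,M,\Delta$, and if $X=yK/M\Delta>1$, then
\begin{equation}\label{RS}
\sum_{k,n,d}a(k,n)b(d)\,e\Big(\frac{yk}{nd}\Big)\ll(KM\Delta)^{1+\eps}\bigg(\Big(\frac X{KM\Delta^2}\Big)^{1/4}+\frac1{(KM)^{1/4}}+\frac1{\Delta^{1/2}}+\frac1{X^{1/2}}\bigg).
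\end{equation}

\begin{lemma}\label{high}
(i) If $x=T^{2+2\xi}L^{O(1)}$, then $\av{U_Gx^{i\g}}\ll T^{-\delta/3}$.

(ii) If $x=T^{2+2\xi+2\xi'}L^{O(1)}$, then $\av{U_GU_{G'}x^{i\g}}\ll T^{-1/6}$.
\end{lemma}

\begin{proof}
(i) Take one block and define $\sigma$ by $T^\sigma=x^{1/2}/N$. By \eqref{ranges}, $\sigma\le\frac16-\delta+o(1)$. We apply \eqref{EF} with $y=x/mn\ge T^{1/2}$, so only the terms $W_1(\log(y/\ell))$ matter. Insert \eqref{dual}, put $z=xe^{-v}/m\ell$, and use $\int|W_1|\ll1/H$. The block then contributes
\begin{equation}\label{block}
\ll L^2T^{-1-\sigma}\sup_{x/2\le x'\le2x}|S|+T^{-A},\qquad
S=\sum_{k,m,\ell}\mu(m)\Lambda(\ell)\widetilde V_m\Big(\frac{x'}{m\ell N}\Big)e\Big(\frac{kx'}{m\ell}\Big),
\end{equation}
where $\widetilde V_m(z)=zV_m(z)$ and $k$ is as in \eqref{dual}. In $S$ we have
\[
km\ell\asymp T^{1+2\sigma},\qquad\frac{kx'}{m\ell}\asymp T,\qquad T^{2/3}\le\ell\le T^{4/3},
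\]
the last by \eqref{ranges} and $\ell\asymp x/mN$.

Apply Vaughan's identity \cite[Proposition 13.4]{IK} to $\Lambda(\ell)$, with both parameters equal to $T^{1/3}$. It writes $\ell=d_1d_2$, where either $d_1\le T^{2/3}$ and $d_2$ has coefficient $1$ or $\log d_2$, or both factors exceed $T^{1/3}$. So $S$ splits into $O(L^3)$ sums over dyadic ranges, with coefficients $O(T^\eps)$. In view of the range of $\ell$, each is of one of the following types:

(I) the factor $d_2\asymp\Delta$ exceeds $T^{2/3}$ and has coefficient $1$ or $\log d_2$;

(II) one of the two factors, say $d\asymp\Delta$, lies in $[T^{1/3},T^{2/3}]$.

\noindent In case (I), the second derivative test \cite[Corollary 8.13]{IK} and partial summation bound the sum over $d_2$ by $L(T^{1/2}+\Delta T^{-1/2})\ll L\Delta T^{-1/6}$.

In case (II), separate the variables by Mellin inversion of $\widetilde V_m$. Its transform decays rapidly, uniformly in $m$, and is absorbed into the coefficient of $m$. Merge $m$ with the other factor of $\ell$ and apply \eqref{RS}, with $X\asymp T$ and $KM\Delta\asymp T^{1+2\sigma}$. The first two terms in the bracket are $O(T^{-\sigma/2-1/12})$, and the other two are $O(T^{-1/6})$.

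Altogether $S\ll T^{1+2\sigma+\eps}(T^{-\sigma/2-1/12}+T^{-1/6})$. Hence \eqref{block} is
\[
\ll T^\eps\big(T^{(\sigma-1/6)/2}+T^{\sigma-1/6}\big)\ll T^{-\delta/2+2\eps},
\]
which proves (i).

(ii) Take one block from each factor. By \eqref{dual}, $\int\omega_*Z_mZ'_{m'}y^{it}\,dt$ is a sum of $O(T^2/NN')$ integrals
\[
\iint\frac{V_m(z/N)V'_{m'}(z'/N')}{\sqrt{zz'}}\,W\Big(\log\frac y{zz'}\Big)e(kz+k'z')\,dz\,dz'.
\]
These are negligible unless $y\asymp NN'$. Put $z=ye^{-v}/z'$. The phase then has second derivative $\asymp T/N'^2$ in $z'$, so by the second derivative test each integral is $\ll H^{-1}(NN'/T)^{1/2}$. Therefore
\[
\int\omega_*Z_mZ'_{m'}y^{it}\,dt\ll L^2(T/NN')^{1/2}.
\]
We must sum this with weights $O(T^\eps(mm'\ell)^{-1/2})$, where $y=x\ell^{\pm1}/mm'\asymp NN'$ and $\ell\ge1$. With the minus sign we have $mm'\ell\asymp x/NN'$, and the total is $\ll T^\eps(Tx)^{1/2}/NN'$. With the plus sign we have $\ell\asymp mm'NN'/x$, and each pair $m,m'$ contributes $\ll T^\eps(T/x)^{1/2}$. By \eqref{ranges}, both totals are $\ll T^{-1/6-\delta}$.
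\end{proof}

\noindent\emph{Beurling's function.}
Let
\[
B(z)=\Big(\frac{\sin\pi z}\pi\Big)^2\bigg(\sum_{n\ge0}\frac1{(z-n)^2}-\sum_{n\ge1}\frac1{(z+n)^2}+\frac2z\bigg),\qquad
\phi(z)=\frac{B(z)-\operatorname{sgn}z}2,
\]
with the convention $\operatorname{sgn}0=1$. It is known \cite{V} that $\phi\ge0$, that $\int\phi=\frac12$, and that $\widehat\phi(\xi)=-1/(2\pi i\xi)$ for $|\xi|\ge1$. We need a quantitative form of the first property.

\begin{lemma}\label{beur}
For real $z$ we have $\phi(z)\ge\dfrac{\sin^2\pi z}{2\pi^2\kappa(z)}$, where $\kappa(z)=(z+\frac16)^2+\frac5{36}=z^2+\frac z3+\frac16$.
\end{lemma}

\begin{proof}
For $y>0$ write $\sum_{n\ge0}(y+n)^{-2}=\frac1y+\frac1{2y^2}+\varrho(y)$. The Euler--Maclaurin formula gives
\[
\max\Big(0,\frac1{6y^3}-\frac1{30y^5}\Big)\le\varrho(y)\le\frac1{6y^3}.
\]
Since $\sum_{n\in\Z}(z-n)^{-2}=(\pi/\sin\pi z)^2$, for $z\ne0$ we have $2\pi^2\phi(z)=C(z)\sin^2\pi z$, where $C(z)=z^{-2}-2\varrho(|z|)\operatorname{sgn}z$. We show that $\kappa C\ge1$. Put $v=1/|z|$.

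If $0<z\le1$, then $\sum_{n\ge1}(z+n)^{-2}\le(z+\frac12)^{-1}$ gives $C\ge(z^2+\frac z2)^{-1}\ge1/\kappa$. If $z\ge1$, then
\[
\kappa C\ge\Big(1+\frac v3+\frac{v^2}6\Big)\Big(1-\frac v3\Big)=1+\frac{v^2(1-v)}{18}\ge1.
\]
If $-\frac12\le z<0$, then $C\ge z^{-2}\ge1/\kappa$. If $z\le-\frac12$, then $v\le2$ and
\[
\kappa C\ge\Big(1-\frac v3+\frac{v^2}6\Big)\Big(1+\frac v3-\frac{v^3}{15}\Big)=1+\frac{v^2(5-v+2v^2-v^3)}{90}\ge1.\qedhere
\]
\end{proof}

We shall use this together with the following inequality, valid for real $z$, complex $Y$ and $c>0$:
\begin{equation}\label{square}
\frac{2\sin^2\pi z}c\ge2\Re\big((1-e(z))Y\big)-c\big(|Y|^2-\Re(e(z)Y^2)\big).
\end{equation}
Indeed, the difference of the two sides is $\frac2c\big(\sin\pi z-c\,\Im(e(z/2)Y)\big)^2$.

\bigskip
\noindent\emph{Proof of Theorem \ref{thm1}.}
Let $J=\lfloor(L-3\log L)/\pi\alpha\rfloor$. Then $x_J\le T^2/L^6$, and $x_j=T^{2j/J}L^{O(1)}$ for $|j|\le2J$. For real $\beta$ put
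\[
R^\pm(\beta)=J\Big\langle\sum_{n\in\Z}\phi\big(\pm J(\alpha\g-\beta-n)\big)\Big\rangle .
\]
We first show that, uniformly for intervals $\II$ with endpoints $\beta_1\le\beta_2\le\beta_1+1$,
\begin{equation}\label{reduce}
\sum_\g\omega(\g)\big(1_\II(\alpha\g)-|\II|\big)\le\int_\II g_\alpha+\frac\alpha2-\frac L{2\pi J}\big(R^+(\beta_1)+R^-(\beta_2)\big)+o(1).
\end{equation}

Let $\psi(t)=\frac12-\{-t\}$, so that $1_\II(t)-|\II|\le\psi(\beta_1-t)+\psi(t-\beta_2)$ for all $t$. The function
\[
P(t)=\psi(t)+\sum_{n\in\Z}\phi(J(n-t))
\]
is continuous and has mean $1/2J$. For $j\ne0$ its $j$th Fourier coefficient is $-1/(2\pi ij)+\widehat\phi(-j/J)/J$, which vanishes if $|j|\ge J$. So $P(\beta_1-t)+P(t-\beta_2)$ is a trigonometric polynomial of degree less than $J$. Its constant term is $1/J$, and its other coefficients are $\widehat{1_\II}(j)+O(1/J)\ll1/|j|$.

By \eqref{EF}, $\av1=1+O(1/L)$ and
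\[
L\av{x_j^{i\g}}\ll j\big(x_j^{-1/2}+x_j^{1/2}/H\big)\qquad(1\le j<J).
\]
For fixed $j$ the left side tends to $-\Lambda(x_j)x_j^{-1/2}$. Since $x_J^{1/2}/H\le1/L$ and $L/J\to\pi\alpha$, it follows that
\[
\frac L{2\pi}\av{P(\beta_1-\alpha\g)+P(\alpha\g-\beta_2)}=\frac\alpha2+\int_\II g_\alpha+o(1).
\]
This proves \eqref{reduce}. The trivial bound $R^\pm\ge0$ would now give \eqref{old}. We claim instead that, uniformly in $\beta$,
\begin{equation}\label{claim}
R^\pm(\beta)\ge\frac3{4042}+o(1).
\end{equation}

Let $G_\xi(h,u)$ be smooth in $(\xi,h,u)$ and $\xi$-admissible for every $\xi$. Then $\dot G_\xi=\partial_\xi G_\xi$ is also $\xi$-admissible. Define
\[
Y(z)=\int U_{G_\xi}(\g)\,e\big(\xi(z\pm\tfrac16)\big)\,d\xi,\qquad
Y_1(z)=\int U_{\dot G_\xi}(\g)\,e\big(\xi(z\pm\tfrac16)\big)\,d\xi .
\]
The integrands are smooth and supported in $|\xi|<\frac16$, and $Y_1=-2\pi i(z\pm\frac16)Y$. Lemma \ref{beur} and \eqref{square} with $c=4\pi^2\kappa(\pm z)$ give
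\begin{equation}\label{point}
\phi(\pm z)\ge2\Re Y-2\Re\big(e(z)Y\big)-\Big(|Y_1|^2+\frac{5\pi^2}9|Y|^2\Big)+\Re\Big(e(z)\Big(\frac{5\pi^2}9Y^2-Y_1^2\Big)\Big).
\end{equation}
For a Schwartz function $\Phi$, Poisson summation gives
\[
J\sum_n\Phi\big(J(\alpha\g-\beta-n)\big)=\sum_j\widehat\Phi(j/J)e(-j\beta)x_j^{i\g}.
\]
We apply this to each of the four terms in \eqref{point} and average over $\g$. In each case only $O(L)$ values of $j$ occur.

In the first term, $j=0$ gives $2I(G_0)+o(1)$ by Lemma \ref{diag}. The other $j$ give $O\big(\sum_{j\ne0}|\av{U_{G_{j/J}}x_j^{i\g}}|\big)$, which is $O(1/L)$ by Lemma \ref{low}(i).

The second term gives $O\big(\sum_j|\av{U_{G_{j/J}}x_{J+j}^{i\g}}|\big)$, which is $o(1)$ by Lemma \ref{high}(i).

In the third term, $j=0$ is evaluated by Plancherel's formula and Lemma \ref{diag}. For $0<|j|\le J/3$ we get integrals over $\xi$ of $\av{U_{G_{\xi+j/J}}\overline{U_{G_\xi}}x_j^{i\g}}$, and of the same with $\dot G$, multiplied by bounded factors. Their sum is $O(1/L)$ by Lemma \ref{low}(ii).

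The fourth term gives, in the same way, integrals of $\av{U_{G_\xi}U_{G_{\xi'}}x_j^{i\g}}$ with $1+\xi+\xi'=j/J$, and of the same with $\dot G$. Their sum is $o(1)$ by Lemma \ref{high}(ii).

We conclude that
\[
R^\pm(\beta)\ge2I(G_0)-\int\Big(Q(\dot G_\xi)+\frac{5\pi^2}9Q(G_\xi)\Big)d\xi+o(1).
\]
The form $Q$ is non-negative, and $G_\xi$ vanishes on $[0,1]^2$ for $|\xi|\ge\frac16$. So Wirtinger's inequality gives $\int Q(G_\xi)\,d\xi\le(3\pi)^{-2}\int Q(\dot G_\xi)\,d\xi$. Hence
\begin{equation}\label{var}
R^\pm(\beta)\ge2I(G_0)-\frac{86}{81}\int Q(\dot G_\xi)\,d\xi+o(1).
\end{equation}

We now choose $G_\xi$. Start from the Lipschitz function
\[
K_\xi(h,u)=\Big(\frac16-\xi^+-\max(h,u+\xi^-)\Big)^+ .
\]
Let $G$ be $\lambda$ times the convolution of $K_\xi(h+4\delta,u+8\delta)$ with a smooth probability density on $[-\delta,\delta]^3$. Then \eqref{adm} holds for every $\xi$. As $\delta\to0$, we have $G\to\lambda K$ uniformly and $\dot G\to\lambda\dot K$ boundedly almost everywhere. Letting $T\to\infty$ and then $\delta\to0$, we may thus use $\lambda K$ in \eqref{var}.

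Write $s=\frac16$. Then $I(K_0)=s^3/3=\frac1{648}$. For $0<y<s$, the function $-\dot K_y$ is the indicator of the square $0\le h,u<s-y$. So $Q(\dot K_y)=(s-y)^2$. The function $\dot K_{-y}$ is the indicator of the set where $u\ge0$ and $0\le h<u+y<s$. So
\[
Q(\dot K_{-y})=\frac{s^2-y^2}2-\frac{s^3-y^3}3+y(s-y)^2+\frac{(s-y)^3}3=\frac{s^2-y^2}2-y^2(s-y).
\]
Therefore
\[
\int Q(\dot K_\xi)\,d\xi=\frac{2s^3}3-\frac{s^4}{12}=\frac{47}{15552}.
\]
With $\lambda=648\lambda_1$, the main term of \eqref{var} is $2\lambda_1-\frac{4042}3\lambda_1^2$. The choice $\lambda_1=\frac3{4042}$ proves \eqref{claim}.

Insert \eqref{claim} in \eqref{reduce}, note that $\frac3{4042}>\frac1{1350}$, and integrate over $T/2\le\tau\le T$. We have
\[
\int_{T/2}^T\omega(\g)\,d\tau=1_{(T/2,T]}(\g)+O\big(e^{-(\g-T)^2/H^2}+e^{-(\g-T/2)^2/H^2}\big),
\]
and these errors sum over $\g$ to $O(HL)=o(T)$. Thus
\[
\sum_{T/2<\g\le T}\big(1_\II(\alpha\g)-|\II|\big)\le\frac T2\bigg(\int_\II g_\alpha+\Big(\frac12-\frac1{1350}\Big)\alpha+o(1)\bigg).
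\]
Summing this for $T,T/2,T/4,\dots$ gives the upper bound for $E_\alpha(\II,T)$. The lower bound follows from it, because $E_\alpha(\II,T)=-E_\alpha(\T\setminus\II,T)$. \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{thm2}.}
Put $y=\frac12(\frac73-\theta)$ and write $x=T^{2+2\xi}$, so that $0\le\xi\le\frac16-y$. Let $K(h,u)$ be the indicator of the set $\max(h,u)<y$. Let $G$ be the convolution of $K(h+4\delta,u+8\delta)$ with a smooth probability density on $[-\delta,\delta]^2$. Then $G$ is $\xi$-admissible, and both $I(G)$ and $Q(G)$ tend to $y^2$ as $\delta\to0$.

For real $\beta$, apply \eqref{square} with $e(z)=e(\beta)x^{i\g}$, $Y=U_G(\g)$ and $c=1$. By Lemmas \ref{diag} and \ref{high}(i),
\[
\big\langle1-\Re(e(\beta)x^{i\g})\big\rangle\ge2I(G)-Q(G)-\big|\av{U_G^2x^{i\g}}\big|+o(1).
\]
Since $G$ is also $0$-admissible, Lemma \ref{high}(ii) with $\xi'=0$ shows that $\av{U_G^2x^{i\g}}=o(1)$. Integrating over $\tau$ as before and letting $\delta\to0$, we get
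\[
\Re\Big(e(\beta)\sum_{T/2<\g\le T}x^{i\g}\Big)\le(1-y^2+o(1))\big(N(T)-N(T/2)\big).
\]
Lemma \ref{high} allows a factor $L^{O(1)}$ in $x$. So the same holds, for the same $x$, with $T$ replaced by $T/2^k$ for any fixed $k$. Sum over $k<k_0$, bound the remaining ordinates trivially, and let $k_0\to\infty$. The estimate is uniform in $\beta$, and the theorem follows. \qed

\section{Dirichlet $L$-functions}

Fix a primitive character $\chi$ of modulus $q_0>1$. Now let $\g$ run over the ordinates of the non-trivial zeros of $L(s,\chi)$, and let $N_\chi(T)$ count those in $(0,T]$. The density of the secondary term is
\[
g_{\chi,\alpha}(t)=-\frac1\pi\Re\sum_{\substack{j\ge1\\x_j\in\Z}}\frac{\chi(x_j)\Lambda(x_j)}{x_j^{1/2}}e(-jt).
\]
The analogue of \eqref{old} is contained in \cite[Section 3]{FSZ}, and it can be improved by the same amount.

\begin{theorem}
Assume the Riemann Hypothesis for $L(s,\chi)$. For every fixed $\alpha>0$ we have, uniformly in $\II$,
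\[
\bigg|\sum_{\substack{0<\g\le T\\\{\alpha\g\}\in\II}}1-|\II|N_\chi(T)-T\int_\II g_{\chi,\alpha}(t)\,dt\bigg|\le\Big(\frac12-\frac1{1350}\Big)\alpha T+o(T).
\]
\end{theorem}

\begin{proof}
We list the changes to Section 2. In \eqref{EF} take $\Omega(t)=\Re\frac{\Gamma'}\Gamma\big(\frac{2-\chi(-1)}4+\frac{it}2\big)+\log\frac{q_0}\pi$, and multiply the two terms $W_1$ by $\chi(\ell)$ and $\overline\chi(\ell)$ respectively. This replaces $g_\alpha$ by $g_{\chi,\alpha}$ in \eqref{reduce}.

Define $U_G$ with the coefficients $\chi(r)a_F(r)$. Each term of \eqref{pairs} then acquires the factor $\chi(r)\overline\chi(r')$, which does not affect any upper bound. In Lemma \ref{diag} the diagonal is restricted to $(r,q_0)=1$. By Lemma \ref{sieve}(i) this changes it by $o(1)$.

The blocks are now obtained from $L(\frac12+i\g,\chi)=0$, and they carry the factor $\chi(mn)$. Apply Poisson summation in residue classes modulo $q_0$. This gives \eqref{dual} with $e(kz/q_0)$ in place of $e(kz)$, with the range of $k$ multiplied by $q_0$, and with a bounded coefficient depending only on $k$. The proofs of Lemmas \ref{low} and \ref{high} allow arbitrary bounded coefficients in $k$ and $m$. In case (I) of Lemma \ref{high} we first split $d_2$ into residue classes modulo $q_0$. The rest of the proof is unchanged.
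\end{proof}

\end{document}
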